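\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}

\title{\bf Optimal Strong Approximation under Absolute Regularity and Structural Breaks in Ordinal Pattern Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tests for structural breaks are calibrated by replacing partial sums with a Brownian motion. For independent data with $r$ moments, the theorem of Koml\'os, Major and Tusn\'ady gives the optimal error $o(n^{1/r})$. For general absolutely regular processes the available error terms stop at $n^{1/4}$. We prove the rate $o(n^{1/r})$ for every $r>2$, both for these processes and for their $1$-approximating functionals. For bounded functionals our only condition is $\sum k^{r-2}(a_k+\beta_k)<\infty$, and the requirement on the mixing coefficients $\beta_k$ is sharp. With geometric coefficients the error is $O(\log^4 n)$. As an application, we obtain a test for breaks in ordinal pattern dependence which inspects all windows of length at least $n^{2/r}$.

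The main idea is to perturb the partial sums by Gaussian noise attached to a dyadic tree. This noise is uniformly small, and yet it smooths the sum over every interval at once. It allows us to run the Hungarian construction without any Markov property, independent innovations or densities.
\end{abstract}

\noindent{\it Keywords:} Time series, strong invariance principle, Hungarian construction, near epoch dependence, multiscale tests.

\section{Introduction}

Schnurr and Dehling (2017) measure the co-movement of two time series by counting the time points at which both show the same ordinal pattern. They test whether this frequency is constant by means of a CUSUM statistic. Their model class consists of the $1$-approximating functionals of absolutely regular processes, and their tool is the weak invariance principle. This tool describes the counts over stretches whose length is proportional to the sample size $n$. A crisis in a market, or an episode in a medical record, may be much shorter. In order to look for such events, one needs to know how closely the whole path of partial sums follows a Brownian motion.

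For i.i.d.\ summands with a finite moment of order $r>2$, Koml\'os, Major and Tusn\'ady (1975, 1976) and Major (1976) constructed a Brownian motion $W$ such that the centered partial sums satisfy
\begin{equation}\label{eq:kmt}
S_n-\sigma W(n)=o(n^{1/r})\quad\text{a.s.}
\end{equation}
This rate is optimal. Its extension to mixing sequences has been studied since Philipp and Stout (1975); see Berkes and Philipp (1979), Shao and Lu (1987) and, for a related spectral assumption, Gou\"ezel (2010). Merlev\`ede and Rio (2012) obtained \eqref{eq:kmt} up to logarithmic factors for $r\le 3$, under conditions of the type used below and with weaker dependence coefficients. None of these approaches goes beyond $n^{1/4}$. Optimal transport bounds for the single sum $S_n$ are available for several mixing classes (cf.\ Hafouta and Lepp\"anen (2026)), but they do not couple the path.

Better rates have been proved for processes with more structure. Berkes, Liu and Wu (2014) established \eqref{eq:kmt} for causal functions of i.i.d.\ innovations, and Cuny, Dedecker and Merlev\`ede (2018) refined their conditions for random iterates. Cuny et al.\ (2020) reached $O(\log^2n)$ for quickly mixing dynamical systems in a similar way. Merlev\`ede and Rio (2015) reached $O(\log n)$ for geometrically ergodic Markov chains with a regeneration structure. All these proofs reduce the problem to independent or conditionally independent summands. Absolute regularity provides no such reduction. Even a $1$-dependent sequence need not be a function of finitely many consecutive i.i.d.\ variables (Burton et al.\ (1993)). To our knowledge, no rate better than $n^{1/4}$ has been known for general bounded $1$-dependent sequences.

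In this article we prove \eqref{eq:kmt} for every $r>2$ for $1$-approximating functionals of absolutely regular processes (Theorem~\ref{th:main}). No logarithmic factor is lost. For independent data our condition reduces to the finiteness of the $r$-th moment. For bounded data the required mixing rate cannot be relaxed, not even for counts of ordinal patterns (Example~\ref{ex:sharp}).

Section 2 contains the definitions, the results for ordinal pattern dependence and the test for structural breaks. In Section 3 we state the general theorems and describe the method. Their proofs are collected in Section 4, and Section 5 concludes.

We always assume that the probability space carries a supply of i.i.d.\ uniform variables which are independent of the data. We call these, and variables made from them, \emph{auxiliary}. The letter $C$ stands for constants which may change from line to line.

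\section{Methodology}

\subsection{Definitions and General Framework}

For $\sigma$-fields $\mathcal A$ and $\mathcal B$ let
\[
\beta(\mathcal A,\mathcal B):=\tfrac12\sup\sum_{i,j}|P(A_i\cap B_j)-P(A_i)P(B_j)|,
\]
where $(A_i)\subset\mathcal A$ and $(B_j)\subset\mathcal B$ run through the finite partitions. This is the total variation distance, on $\mathcal A\otimes\mathcal B$, between the joint law and the product of its marginals. Throughout, $(Z_t)_{t\in\mathbb Z}$ is a stationary process which is \emph{absolutely regular}, that is,
\[
\beta_k:=\beta\big(\sigma(Z_t:t\le0),\sigma(Z_t:t\ge k)\big)\to0 .
\]
A \emph{functional} of $Z$ is a process $\xi_t=f((Z_{t+i})_{i\in\mathbb Z})$ with values in a Euclidean space. It is \emph{$1$-approximating} if
\[
a_k(\xi):=\inf_g E\|\xi_0-g(Z_{-k},\dots,Z_k)\|\to0,
\]
where $g$ runs through the measurable functions. Linear processes, the baker's map and the continued fraction expansion are examples; see Borovkova, Burton and Dehling (2001).

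The \emph{ordinal pattern} $\Pi(x_0,\dots,x_h)$ lists the indices $0,\dots,h$ by decreasing value of $x_i$, the larger index coming first in case of a tie. Fix $h\ge1$, let $(X_t,Y_t)$ be a $1$-approximating functional of $Z$, and put
\[
I_t:=1_{\{\Pi(X_t,\dots,X_{t+h})=\Pi(Y_t,\dots,Y_{t+h})\}},\qquad p:=EI_0,\qquad \sigma^2:=\sum_{k\in\mathbb Z}\Cov(I_0,I_k).
\]

\subsection{Strong Approximation of the Pattern Counts}

Schnurr and Dehling (2017) work under the condition $\sum_k(\sqrt{a_k(X,Y)}+\beta_k)<\infty$. This is the boundary case $r=2$ of the assumption in our first theorem.

\begin{theorem}\label{th:pat}
Let $X_i-X_0$ and $Y_i-Y_0$ have Lipschitz continuous distribution functions for $1\le i\le h$.\\
(i) If $r>2$ and $\sum_k k^{r-2}\big(\sqrt{a_k(X,Y)}+\beta_k\big)<\infty$, there is a standard Brownian motion $W$ such that
\begin{equation}\label{eq:pat}
\sum_{t=1}^n(I_t-p)-\sigma W(n)=o(n^{1/r})\quad\text{a.s.}
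\end{equation}
(ii) If $a_k(X,Y)$ and $\beta_k$ decrease geometrically and $\sigma>0$, then \eqref{eq:pat} holds with the error $O(\log^4n)$.
\end{theorem}

\begin{proof}
We recall the argument of Lemma 4.1 in Schnurr and Dehling (2017). Replacing the data by approximations leaves a pattern unchanged, unless some error exceeds $\varepsilon$ or two of the values are within $2\varepsilon$ of each other. Hence $a_{k+h}(I)\le C(a_k(X,Y)/\varepsilon+\varepsilon)$ for all $\varepsilon>0$, which gives $a_{k+h}(I)\le C\sqrt{a_k(X,Y)}$. Now apply Corollary~\ref{cor}(i) and Theorem~\ref{th:geo} to $\xi_t=I_t-p$.
\end{proof}

The same proof applies to every real function of the two patterns, and in particular to the weighted scores of Schnurr and Dehling (2017), Section 3. The next example shows that the condition on $\beta_k$ is the right one.

\begin{example}\label{ex:sharp}
Let $(b_k)_{k\ge0}$ be any convex sequence decreasing to zero with $\sum k^{r-2}b_k=\infty$. We construct a pair with $a_k=0$ and $\beta_k\le b_k$ for which \eqref{eq:pat} fails.

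Let $R_s$, $s\in\mathbb Z$, be i.i.d.\ nonnegative integers with $P(R_s>k)=c(b_k-b_{k+1})$, where $0<c\le1/2$ and $cb_0<1$. Call $t$ \emph{covered} if $s\le t<s+R_s$ for some $s$. Take two independent i.i.d.\ standard normal sequences $X$ and $X'$, independent of $R$. Put $Y_t=X_t$ if $t$ is covered and $Y_t=X'_t$ otherwise. Then $Y$ is i.i.d.\ standard normal, too. Let $Z=(X,Y)$.

The probability that some $s\le0$ covers a time $t\ge k$ is at most $\sum_{j\ge k}P(R_0>j)=cb_k$. Outside this event, $(Z_t)_{t\ge k}$ agrees with a sequence which is independent of $(Z_t)_{t\le0}$. Thus $\beta_k\le2cb_k\le b_k$ for $k\ge1$. Two consecutive times are uncovered with positive probability, so $p<1$.

On the other hand $ER_0^r=\infty$. By the Borel--Cantelli lemma, $R_s>s^{1/r}$ for infinitely many $s\ge1$. For such $s$ the sum in \eqref{eq:pat} increases by $(1-p)s^{1/r}+O(1)$ over $[s,s+s^{1/r}]$. The increments of a Brownian motion over these intervals are a.s.\ $O(s^{1/(2r)}\sqrt{\log s})$. Hence \eqref{eq:pat} is impossible.
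\end{example}

\subsection{Structural Breaks}

Suppose that $I_1,\dots,I_n$ have been observed. Let $\hat p_n$ be their mean, and put $D(i,j):=\sum_{t=i+1}^j(I_t-\hat p_n)$. In order to detect episodes of unknown number, position and length, we use the multiscale statistic
\[
M_n:=\max_{\substack{0\le i<j\le n\\ j-i\ge g_n}}\left(\frac{|D(i,j)|}{\hat\sigma_n\sqrt{j-i}}-\sqrt{2\log\frac{en}{j-i}}\right).
\]
Here $\hat\sigma_n^2:=(kb)^{-1}\sum_{j=1}^kD((j-1)b,jb)^2$ with $b=\lfloor n^\theta\rfloor$ and $k=\lfloor n/b\rfloor$. The penalty is due to D\"umbgen and Spokoiny (2001). Their Theorem 2.1 implies that
\[
M:=\sup_{0\le s<t\le1}\left(\frac{|W^\circ(t)-W^\circ(s)|}{\sqrt{t-s}}-\sqrt{2\log\frac e{t-s}}\right)
\]
is a.s.\ finite, where $W^\circ$ is a Brownian bridge.

\begin{theorem}\label{th:test}
Under the assumptions of Theorem~\ref{th:pat}(i), let $\sigma>0$, $2/r<\theta<1$ and $n^{2/r}\le g_n=o(n)$. Then $M_n\stackrel{\mathcal D}{\longrightarrow}M$. Under the assumptions of Theorem~\ref{th:pat}(ii) it suffices that $0<\theta<1$, $g_n=o(n)$ and $g_n/\log^8n\to\infty$.
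\end{theorem}

\begin{proof}
Put $W_n^\circ(t):=W(t)-tW(n)/n$. By Theorem~\ref{th:pat}, $D(i,j)$ differs from $\sigma(W_n^\circ(j)-W_n^\circ(i))$ by $o(n^{1/r})$, resp.\ $O(\log^4n)$, uniformly in $i$ and $j$. In both cases this is $o(\sqrt{g_n})$. The triangle inequality in $\mathbb R^k$ yields $\hat\sigma_n=\sigma+O_P(n^{-c})$ for some $c>0$.

Let $M_n'$ be the statistic with $W_n^\circ(j)-W_n^\circ(i)$ in place of $D(i,j)/\hat\sigma_n$. By Brownian scaling and continuity of the paths, $M_n'$ converges in distribution to $M$. In particular, the standardized increments are uniformly $O_P(\sqrt{\log n})$. Therefore $M_n-M_n'\to0$ in probability.
\end{proof}

If $P(M\ge c_\alpha)\le\alpha$, the test which rejects for $M_n\ge c_\alpha$ thus has asymptotic level at most $\alpha$. The rate $n^{1/4}$ would justify this test only for windows longer than $\sqrt n$, however fast the process mixes.

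\begin{remark}
The exponent $2/r$ cannot be lowered. Take Example~\ref{ex:sharp} with $b_k=(k+1)^{1-r}$, which satisfies our assumption for every smaller exponent, and let $g_n\le n^{2/r-3\varepsilon}$. With probability tending to one, the first half of the sample contains a covered stretch $(i,i+m]$ with $m=\lfloor n^{1/r-\varepsilon}\rfloor$. Then $|D(i,i+m+g_n)|$ or $|D(i+m,i+m+g_n)|$ is at least a constant multiple of $m$. Hence $M_n\to\infty$ in probability, although the pair is stationary.
\end{remark}

\section{General Functionals of Absolutely Regular Processes}

From now on $(\xi_t)$ is a real, centered, $1$-approximating functional of $Z$, not identically zero. We write $a_k=a_k(\xi)$, $S_n=\xi_1+\dots+\xi_n$, and
\[
Q(u):=\inf\{x\ge0:P(|\xi_0|>x)\le u\}.
\]
The two kinds of coefficients are combined as follows. Put $\gamma_0:=1$, and for $k\ge1$ let $\gamma_k$ be the smallest $u\in[0,1]$ with
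\[
\beta_k\le u\quad\text{and}\quad a_k\le\int_0^uQ(v)\,dv .
\]
If $\xi$ is itself absolutely regular, one takes $Z=\xi$ and obtains $\gamma_k=\beta_k$.

\begin{theorem}\label{th:main}
Let $r>2$ and assume that
\begin{equation}\label{eq:cond}
\sum_{k=0}^\infty(k+1)^{r-2}\int_0^{\gamma_k}Q(u)^r\,du<\infty .
\end{equation}
Then $\sigma^2=\sum_{k\in\mathbb Z}\Cov(\xi_0,\xi_k)$ converges absolutely, and there is a standard Brownian motion $W$ such that
\[
S_n-\sigma W(n)=o(n^{1/r})\quad\text{a.s.}
\]
\end{theorem}

Conditions of the form \eqref{eq:cond} go back to Doukhan, Massart and Rio (1994); see also Rio (2017), Chapter 6.

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{th:main} holds in each of these cases:\\
(i) $\xi_0$ is bounded and $\sum k^{r-2}(a_k+\beta_k)<\infty$;\\
(ii) $\xi=Z$, and for some $s>r$ we have $E|\xi_0|^s<\infty$ and $\sum k^{r-2}\beta_k^{1-r/s}<\infty$;\\
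(iii) $\xi$ is $m$-dependent for some $m$, and $E|\xi_0|^r<\infty$.
\end{corollary}

\begin{proof}
Since $Q$ is nonincreasing, $\int_0^uQ\ge uE|\xi_0|$. Hence $\gamma_k\le\beta_k+Ca_k$, which gives (i). Part (ii) follows from H\"older's inequality. In (iii) we take $Z=\xi$, so that $\gamma_k=0$ for $k>m$.
\end{proof}

\begin{theorem}\label{th:geo}
Let $\xi_0$ be bounded, let $a_k+\beta_k=O(e^{-ck})$ for some $c>0$, and let $\sigma>0$. Then there is a standard Brownian motion $W$ with $S_n-\sigma W(n)=O(\log^4n)$ a.s.
\end{theorem}

Let us describe the method. The Hungarian construction first couples the endpoint of the path, then its midpoint, and so on. At each step it needs the conditional law of a midpoint, given all values coupled earlier. For dependent data this law may be degenerate, because the exact value of a sum can reveal all of its summands.

Smoothing by independent Gaussian variables is a classical remedy (cf.\ Einmahl (1989)). However, noise added to the summands accumulates along the path. We add one Gaussian variable for each dyadic interval to the \emph{partial sums} with indices in this interval. Each partial sum receives only $O(\log n)$ terms. Nevertheless, an independent Gaussian step can be split off this noise at any given point. The same tree of noise is used to protect running counts in differential privacy (Dwork et al.\ (2010), Chan et al.\ (2011)).

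After this smoothing we may condition on all data outside the current interval. It then remains to prove a two-dimensional local limit theorem, for which only small frequencies matter. Here we adapt the expansions of characteristic functions due to Tikhomirov (1980) and Heinrich (1982).

\section{Proofs}

We will use the coupling lemma of Berbee (1979) in the following form. If real random variables satisfy $\beta(\sigma(\eta_i:i<j),\sigma(\eta_j))\le\beta$ for all $j$, there are independent $\eta_j^*$ with the same laws as the $\eta_j$, with $\eta_1^*=\eta_1$ and $P(\eta_j\ne\eta_j^*)\le\beta$.

\subsection{A Coupling for Nearly $1$-Dependent Variables}

The following proposition will be applied to normalized block sums. In Sections 4.1--4.3 all constants are absolute, and $n$ exceeds an absolute constant.

\begin{proposition}\label{prop}
Put $L=\log n$. Let $J\ge4$ be even, $\tau\ge1$ and $0<\rho\le1/(\tau L^2)$. Let $m_0$ be the power of two in $[400L/\rho^2,800L/\rho^2)$, and let $N$ be a power of two with $2m_0\le N\le n$. Let $\cP$ be a $\sigma$-field and let $B_1,\dots,B_N$ be bounded and centered. Put $V_j:=|B_j|e^{\rho|B_j|}$ and assume that, for all $j$,
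\begin{itemize}
\item[(B1)] $\beta\big(\cP\vee\sigma(B_i:i<j),\sigma(B_i:i>j)\big)\le\beta$;
\item[(B2)] $EB_j^2\le2$, and $|EB_j^2+2EB_{j-1}B_j-1|\le\tau/\sqrt N$ if $j\ge2$;
\item[(B3)] $EV_j^k\le\tau^{k-2}$ for $3\le k\le J$;
\item[(B4)] $V_j\le\tau$ if $j$ is within distance $J$ of a multiple of $m_0$.
\end{itemize}
Put $T_k:=B_1+\dots+B_k$ and $\epsilon:=\tau^{-J/2}+J2^J\beta$. Then there is a standard Brownian motion $W$ on $[0,N]$, independent of $\cP$, such that
\[
P\Big(\sup_{0\le t\le N}|T_{\lfloor t\rfloor}-W(t)|>CL/\rho\Big)\le C\big(n^{-1}+N^2L\epsilon\big).
\]
It is measurable with respect to $\cP$, the $B_j$, and auxiliary variables independent of these.
\end{proposition}

We first note a tail bound. Let $m\ge m_0$ and $z=\sqrt{L/m}\le\rho$. By (B2) and (B3), $Ee^{\pm zB_j}\le1+z^2+\tau z^3\le e^{2z^2}$. For at most $m$ independent variables with such laws, the exponential maximal inequality shows that a partial sum exceeds $4\sqrt{mL}$ in modulus with probability at most $2n^{-2}$. Applying Berbee's lemma to the even and the odd indices separately, we obtain
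\begin{equation}\label{eq:tail}
P\Big(\max_{k\le m}|T_{a+k}-T_a|>8\sqrt{mL}\Big)\le4n^{-2}+m\beta .
\end{equation}

\subsection{A Conditional Local Limit Theorem}

Fix an interval $(a,a+2m]\subset(0,N]$, where $m\ge m_0$ is a power of two and $a$ is a multiple of $2m$. Let $U_1$ and $U_2$ be the sums of the $B_j$ over its two halves. Put
\[
\cO^-:=\cP\vee\sigma(B_j:j\le a),\qquad \cO^+:=\sigma(B_j:j>a+2m),\qquad\cO:=\cO^-\vee\cO^+ .
\]
We shift the indices so that the interval becomes $\{1,\dots,2m\}$. Conditional expectations of functions of the $B_j$ are computed from a fixed regular conditional distribution. We write $|t|$ for the maximum norm of $t\in\mathbb C^2$, and
\[
\chi(t):=E\big(e^{\ii(t_1U_1+t_2U_2)/\sqrt m}\,\big|\,\cO\big).
\]

\begin{lemma}\label{le:char}
There are an absolute constant $c_0\in(0,1/4]$ and an $\cO$-measurable random entire function $\Psi$ on $\mathbb C^2$ such that the following holds for $|t|\le c_0\sqrt m/\tau$.\\
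(i) If $|\operatorname{Im}t|\le\rho\sqrt m$, then
\[
\Psi(t)=\exp\Big(-\frac{t_1^2+t_2^2}2+O\Big(\frac{\tau(|t|+|t|^3)}{\sqrt m}\Big)\Big).
\]
(ii) If $t$ is real, then $|\Psi(t)|\le Ce^{-|t|^2/4}$ and $E|\chi(t)-\Psi(t)|\le Cm\epsilon$.
\end{lemma}

\begin{proof}
\emph{Definition of $\Psi$.} Put $z_j=\ii t_1/\sqrt m$ for $j\le m$ and $z_j=\ii t_2/\sqrt m$ for $j>m$. Let $u_j=e^{z_jB_j}-1$ and $u_I=\prod_{j\in I}u_j$. A nonempty interval $I\subset\{1,\dots,2m\}$ with $|I|<J$ is called \emph{special} if it contains $1$, $m$ or $2m$, and \emph{ordinary} otherwise. Define $w_I=E(u_I|\cO)$ for special $I$, $w_I=Eu_I$ for ordinary $I$, and $w_\emptyset=1$. For $-1\le i\le2m$ set $\Psi_i^{(i)}=1$ and
\begin{equation}\label{eq:rec}
\Psi_j^{(i)}=\sum_{k=0}^{\min(J-1,\,j-i-1)}w_{(j-k,j]}\,\Psi^{(i)}_{j-k-1},\qquad i<j\le2m .
\end{equation}
We take $\Psi:=\Psi^{(-1)}_{2m}$. It is entire, being a polynomial in the $w_I$.

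\emph{Analysis of the recursion.} Let $t$ be as in (i) and put $\zeta=|t|/\sqrt m$. Then $\tau\zeta\le c_0$ and $|u_j|\le|z_j|V_j$. By (B4), special intervals satisfy $|w_I|\le(\tau\zeta)^{|I|}$. On an ordinary interval with right endpoint $j$, all $z_i$ equal $z_j$. Taylor's formula, H\"older's inequality and (B3) give for such intervals
\begin{align*}
w_{\{j\}}&=\tfrac12z_j^2EB_j^2+O(\tau|z_j|^3),\\
w_{\{j-1,j\}}&=z_j^2EB_{j-1}B_j+O(\tau|z_j|^3),\\
|w_I|&\le\tau|z_j|^3(\tau\zeta)^{|I|-3}\qquad(|I|\ge3).
\end{align*}
Let $d_j$ be the sum of $(2\tau\zeta)^{|I|}$ over the special intervals with right endpoint $j$. There are at most $3k$ special intervals of length $k$, so $\sum_jd_j\le C\tau\zeta$.

Fix $i$. The ratios $\lambda_j=\Psi^{(i)}_j/\Psi^{(i)}_{j-1}$ satisfy
\[
\lambda_j=1+\sum_{k=1}^{\min(J-1,\,j-i-1)}\frac{w_{(j-k,j]}}{\lambda_{j-1}\cdots\lambda_{j-k}} .
\]
If $c_0$ is small, induction shows that they are well defined and that
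\[
|\lambda_j-1|\le C|z_j|^2+d_j\le\tfrac12 .
\]
Suppose that $j\ge i+3$ and that $\{j-2,j-1,j\}$ does not meet $\{1,m,2m\}$. Inserting the last bound into the terms with $k=1,2$, we get
\[
\log\lambda_j=\tfrac12z_j^2\big(EB_j^2+2EB_{j-1}B_j\big)+O\big(\tau|z_j|^3+d_j+d_{j-1}+d_{j-2}\big).
\]
There are at most nine other indices, and for them both $\log\lambda_j$ and $z_j^2$ are $O(\tau\zeta)$. With (B2) we arrive at
\begin{equation}\label{eq:log}
\Psi^{(i)}_{2m}=\exp\Bigg(\sum_{j=\max(i,0)+1}^{2m}\Big(\frac{z_j^2}2+O\Big(\frac{\tau|z_j|^2}{\sqrt N}+\tau|z_j|^3\Big)\Big)+O(\tau\zeta)\Bigg).
\end{equation}
For $i=-1$ this is (i). Now let $t$ be real, so that $z_j^2=-|z_j|^2$. We have $\tau/\sqrt N\le L^{-2}$ and $\tau|z_j|\le c_0$. For small $c_0$, \eqref{eq:log} therefore gives $|\Psi(t)|\le Ce^{-|t|^2/4}$, and also $|\Psi^{(i)}_{2m}|\le C$ for every $i$.

\emph{Conditional mixing.} Let $1\le l\le2m$. Let $F$ and $G$ be bounded by one and measurable with respect to the first, resp.\ the second, $\sigma$-field in (B1) for the index $l$. If these $\sigma$-fields were independent, $FG-E(F|\cO^-)E(G|\cO^+)$ would be orthogonal to all bounded $\cO$-measurable functions. By the description of $\beta$ as a total variation distance,
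\[
E\big|E(FG|\cO)-E(F|\cO^-)E(G|\cO^+)\big|\le4\beta .
\]
Using this also with $F=1$ and with $G=1$, we obtain
\begin{equation}\label{eq:fac}
E\big|E(FG|\cO)-E(F|\cO)E(G|\cO)\big|\le12\beta .
\end{equation}
If $F$ depends only on $B_2,\dots,B_{2m-1}$, the index $l=2m$ lets us replace $E(F|\cO)$ by $E(F|\cO^-)$. The index $l=1$ then lets us replace the latter by $EF$. Thus
\begin{equation}\label{eq:mid}
E|E(F|\cO)-EF|\le8\beta .
\end{equation}

\emph{Comparison with $\chi$.} Let $t$ be real. Put $P_j=\prod_{i=1}^j(1+u_i)$ and $P_0=P_{-1}=1$, so that $|P_j|=1$ and $|u_j|\le2$. Expanding the factors from the right gives
\[
P_j=\sum_{k=0}^{\min(J-1,\,j)}u_{(j-k,j]}P_{j-k-1}+1_{\{j\ge J\}}\,u_{(j-J,j]}P_{j-J}.
\]
We have $E|u_i|\le\sqrt2\zeta\le1/(2\tau)$. In the last term we bound every second factor $u_i$ by $2$ and apply Berbee's lemma to the others. This shows that its $L_1$-norm is at most $\epsilon$.

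For $1\le k<j$, the index $j-k$ separates the two factors of the $k$-th term, so \eqref{eq:fac} applies. If $(j-k,j]$ is ordinary, we also use \eqref{eq:mid}. Hence $\chi_j:=E(P_j|\cO)$ satisfies
\[
\chi_j=\sum_{k=0}^{\min(J-1,\,j)}w_{(j-k,j]}\,\chi_{j-k-1}+e_j,\qquad E|e_j|\le C\epsilon .
\]
This is \eqref{eq:rec} for $i=-1$, with additional terms $e_j$. By linearity, $\chi-\Psi=\sum_{i=1}^{2m}\Psi^{(i)}_{2m}e_i$. Since $|\Psi^{(i)}_{2m}|\le C$, the proof of (ii) is complete.
\end{proof}

Put $K:=4\tau\sqrt L/c_0$. Let $\nu_1,\nu_2$ be independent auxiliary $N(0,K^2)$ variables, and let $U_i':=U_i+\nu_i$.

\begin{lemma}\label{le:local}
There are standard normal variables $G^+$ and $G^-$ such that $G^+$ is independent of $\cO$, $G^-$ is independent of $\cO\vee\sigma(U_1'+U_2')$, and
\[
P\big(|U_1\pm U_2-\sqrt{2m}\,G^\pm|>C\tau L^{3/2}\big)\le C\big(n^{-2}+m^2L\epsilon\big).
\]
They are constructed from $\cO$, $U_1'$, $U_2'$ and further auxiliary variables.
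\end{lemma}

\begin{proof}
Put $\delta=\tau L^{3/2}/\sqrt m\le1/L$ and $R=18\sqrt L$. Let $\varphi$ be the standard normal density on $\mathbb R^2$. Given $\cO$, the vector $(U_1',U_2')/\sqrt m$ has the density
\[
f(x)=\frac1{4\pi^2}\int_{\mathbb R^2}e^{-\ii t\cdot x}\,\chi(t)\,e^{-K^2(t_1^2+t_2^2)/(2m)}\,dt .
\]
By the choice of $K$, the region $|t|>c_0\sqrt m/\tau$ contributes at most $Cmn^{-8}$. The remaining square has area at most $m$, and there we replace $\chi$ by $\Psi$. By Lemma~\ref{le:char}(ii), the error is bounded uniformly in $x$ by a variable with mean at most $Cm^2\epsilon$. By the same lemma we may then discard the region $|t|>R$, at a cost of at most $Cn^{-7}$.

Consider the complex box $|\operatorname{Re}t|\le R$, $|\operatorname{Im}t|\le R$. Since $R\le\rho\sqrt m$ and $\rho\tau\le L^{-2}$, Lemma~\ref{le:char}(i) applies there. It gives
\[
\Psi(t)\,e^{-K^2(t_1^2+t_2^2)/(2m)}=e^{-(t_1^2+t_2^2)/2}\,(1+g(t))
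\]
with $g$ analytic and $|g|\le C\delta$. The term $1$ contributes $\varphi(x)+O(n^{-7})$ to $f(x)$.

For the term $g$, let $|x|\le R/2$. We move the path of each $t_k$ to the polygon through $-R$, $-R-\ii x_k$, $R-\ii x_k$ and $R$. We have
\[
e^{-\ii t_kx_k-t_k^2/2}=e^{-x_k^2/2}\,e^{-(t_k+\ii x_k)^2/2}.
\]
The last factor is a real Gaussian function on the horizontal side. On the vertical sides its modulus is at most $e^{-3R^2/8}$. So the term $g$ contributes at most $C\delta\varphi(x)$. Altogether,
\[
|f(x)-\varphi(x)|\le C_1\delta\varphi(x)+\Delta\quad\text{for }|x|\le9\sqrt L,\qquad E\Delta\le C(n^{-7}+m^2\epsilon).
\]
By \eqref{eq:tail} and $K^2\le m/4$, the expected mass of $f$ outside this square is at most $C(n^{-2}+m\beta)$.

Clip $f$ to the range between $(1-C_1\delta)\varphi$ and $(1+C_1\delta)\varphi$, and divide the result by its integral. We obtain an $\cO$-measurable probability density $\tilde f$ with
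\begin{equation}\label{eq:dens}
e^{-C\delta}\le\tilde f/\varphi\le e^{C\delta}\ \text{ on }\mathbb R^2,\qquad E\|f-\tilde f\|_1\le C(n^{-2}+m^2L\epsilon).
\end{equation}

Now rotate the coordinates and write $y^\pm=(U_1'\pm U_2')/\sqrt{2m}$. Given $\cO$ and $y^+$, couple $y^-$ maximally with a variable $\tilde y$ having the conditional density $\tilde f(\cdot\,|y^+)$. Then $P(\tilde y\ne y^-)\le E\|f-\tilde f\|_1$. Let $\tilde F$ be the conditional distribution function of $\tilde y$, let $\Phi$ be the standard normal one, and set $G^-:=\Phi^{-1}(\tilde F(\tilde y))$. This variable is standard normal and independent of $\cO\vee\sigma(y^+)$.

If $\tilde y\le0$, then \eqref{eq:dens} gives $|\log\Phi(G^-)-\log\Phi(\tilde y)|\le C\delta$, and in particular $G^-\le1$. The derivative of $\log\Phi$ is bounded away from zero on $(-\infty,1]$, so $|G^--\tilde y|\le C\delta$. The case $\tilde y\ge0$ is symmetric. Finally, $\sqrt m\,\delta=\tau L^{3/2}$ and $P(|\nu_i|>2K\sqrt L)\le2n^{-2}$. This proves the claim for $G^-$. The variable $G^+$ is obtained in the same way from the marginal density of the first rotated coordinate.
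\end{proof}

\subsection{The Dyadic Construction}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{The noise.} The multiples of $m_0$ in $(0,N]$ are called grid points. A dyadic interval is a set $(il,(i+1)l]\subset(0,N]$, where $i$ is an integer and $l\ge m_0$ is a power of two. There are at most $2L$ different lengths.

Attach an independent auxiliary $N(0,4LK^2)$ variable to each dyadic interval. For a grid point $k$, let $\Gamma_k$ be the sum of the variables of the intervals containing $k$. Put $\tilde T_k:=T_k+\Gamma_k$ and $\tilde T_0:=0$. Since $\Var\Gamma_k\le8L^2K^2$,
\begin{equation}\label{eq:noise}
P(|\Gamma_k|>C\tau L^2)\le2n^{-2}.
\end{equation}
For a grid point $c$, the set $(c-m_0,N]$ is a disjoint union of at most $2L$ dyadic intervals. By the Cauchy--Schwarz inequality, for all real numbers $v_k$ indexed by the grid points,
\[
K^2\Big(\sum_{k\ge c}v_k\Big)^2\le2LK^2\sum_{D\text{ dyadic}}\Big(\sum_{k\in D}v_k\Big)^2=\frac12\Var\Big(\sum_kv_k\Gamma_k\Big).
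\]
So we may subtract two such quadratic forms from the covariance of $\Gamma$, and the result is still nonnegative definite. Consequently, for any two grid points $c<b$,
\begin{equation}\label{eq:split}
(\Gamma_k)_k\stackrel{\mathcal D}{=}\big(\nu_11_{\{k\ge c\}}+\nu_21_{\{k\ge b\}}+\Gamma'_k\big)_k ,
\end{equation}
where $\nu_1,\nu_2\sim N(0,K^2)$, the vector $\Gamma'$ is Gaussian, and all three are independent.

\emph{One step.} Enumerate the grid points by starting with $N$ and continuing with the midpoints of the dyadic intervals, in order of decreasing length. Let $c$ be the midpoint of $(a,b]=(a,a+2m]$. Let $\tilde T_{\prec c}$ be the vector of the values of $\tilde T$ at the points preceding $c$ in the enumeration. These points lie outside $(a,b)$, and they include $b$ and, if it is positive, $a$.

For the moment, realize the noise as the right-hand side of \eqref{eq:split}. Apply Lemma~\ref{le:local} with these $\nu_1,\nu_2$, independently of $\Gamma'$. For $k\le a$ we have $\tilde T_k=T_k+\Gamma_k'$. For $k\ge b$ we have
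\[
\tilde T_k=(T_k-U_1-U_2)+(U_1'+U_2')+\Gamma'_k .
\]
Thus $\tilde T_{\prec c}$ is measurable with respect to $\cO\vee\sigma(U_1'+U_2',\Gamma')$. It follows that $G^-$ is independent of $\cP\vee\sigma(\tilde T_{\prec c})$. Moreover, by Lemma~\ref{le:local} and \eqref{eq:noise},
\begin{equation}\label{eq:step}
P\Big(\Big|\tilde T_c-\frac{\tilde T_a+\tilde T_b}2-\frac{\sqrt{b-a}}2\,G^-\Big|>C\tau L^2\Big)\le C(n^{-2}+m^2L\epsilon).
\end{equation}

We now return to the original noise. Using a new auxiliary variable, draw $G_c$ from the conditional law of $G^-$ given $\cP$, $\tilde T_{\prec c}$ and $\tilde T_c$. Then $G_c$ is standard normal, independent of $\cP\vee\sigma(\tilde T_{\prec c})$, and satisfies \eqref{eq:step}. For the first point we use $G^+$ and the interval $(0,N]$ in the same way. This gives a standard normal $G_N$, independent of $\cP$, with the corresponding bound for $\tilde T_N-\sqrt N G_N$.

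\emph{Assembly.} All variables $G_{c'}$ preceding $G_c$ are functions of $\cP$, $\tilde T_{\prec c}$ and the auxiliary variables used to draw them. These auxiliary variables are independent of $(\cP,\tilde T,G_c)$. Hence the $G_c$ are i.i.d.\ standard normal and independent of $\cP$. Put $W(0)=0$, $W(N)=\sqrt NG_N$ and
\[
W(c)=\frac{W(a)+W(b)}2+\frac{\sqrt{b-a}}2\,G_c ,
\]
and join neighboring points by independent Brownian bridges. By L\'evy's construction, $W$ is a standard Brownian motion independent of $\cP$.

There are $N/(2m)$ dyadic intervals of length $2m$. So the exceptional events in \eqref{eq:noise} and \eqref{eq:step} have total probability at most $C(n^{-1}+N^2L\epsilon)$. Outside them, each of the at most $2L$ levels increases $\max|\tilde T-W|$ by at most $C\tau L^2$. Therefore $|T_k-W(k)|\le C\tau L^3\le CL/\rho$ at all grid points.

Between the grid points we use \eqref{eq:tail} with $m=m_0$ and the reflection principle for $W$. Outside an event whose probability is of the same order, all oscillations are at most $8\sqrt{m_0L}\le CL/\rho$.
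\end{proof}

\subsection{Covariances and Tails of Block Sums}

From now on, constants may depend on $r$ and on the process. Put $q(u):=\min\{k:\gamma_k\le u\}$ for $0<u<1$. Condition \eqref{eq:cond} is equivalent to $\int_0^1q^{r-1}Q^r<\infty$. Hence the function
\[
\Lambda(x):=\int_0^1Q(u)1_{\{q(u)Q(u)>x\}}\,du
\]
satisfies, for every $\varepsilon>0$,
\begin{equation}\label{eq:Lam}
\Lambda(x)\le Cx^{1-r},\qquad\sum_{n\in\{2,4,8,\dots\}}n^{1-1/r}\Lambda(\varepsilon n^{1/r})<\infty .
\end{equation}
The integrals in \eqref{eq:cond} are nonincreasing in $k$, and $Q$ is bounded away from zero near the origin. Therefore
\begin{equation}\label{eq:rates}
a_k+\beta_k+\int_0^{\gamma_k}Q^2\le Ck^{1-r}\qquad(k\ge1).
\end{equation}

Let $[x]_M$ denote $x$ clipped to $[-M,M]$. Clipping does not increase $a_k$. Also, a conditional expectation is a best $L_1$-approximation up to the factor $2$. The next lemma adapts the covariance inequality and the Fuk--Nagaev inequality of Rio (2017), Theorems 1.1 and 6.2, to functionals.

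\begin{lemma}\label{le:fn}
Assume \eqref{eq:cond}.\\
(i) For $0<M\le\infty$ and $k\ge0$ we have $|\Cov([\xi_0]_M,[\xi_k]_M)|\le C\int_0^{\gamma_{\lfloor k/3\rfloor}}Q^2$.\\
(ii) Let $S_\ell^*=\max_{k\le\ell}|S_k|$. For every $A\ge1$ there are $c,C>0$ such that, for all $\ell\ge1$ and $x\ge\sqrt\ell$,
\[
E(S_\ell^*-x)^+\le C\ell\,\Lambda(cx)+Cx\,(\ell/x^2)^A .
\]
\end{lemma}

\begin{proof}
(i) Put $j=\lfloor k/3\rfloor$. The case $\gamma_j=1$ is trivial, so let $\gamma_j<u<1$. On any event of probability at most $u$, the integral of $\xi_t^2$ is at most $\int_0^uQ^2$. Hence clipping both variables at $Q(u)$ changes the covariance by at most $C\int_0^uQ^2$.

Next, condition each variable on the $Z_t$ within distance $j$ of its index. This changes the covariance by at most $CQ(u)a_j$, and the remaining covariance is at most $4Q(u)^2\beta_j$. Both terms are bounded by $C\int_0^uQ^2$. Let $u\downarrow\gamma_j$.

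(ii) Put $c=1/(18A)$. Since $qQ$ is nonincreasing, $\{qQ>cx\}$ is an interval from $0$ to some $u_0$, and $\Lambda(cx)=\int_0^{u_0}Q$. If $u_0=1$, use $ES^*_\ell\le\ell E|\xi_0|$. Otherwise take $u\in(u_0,1)$, $k=q(u)$ and $M=Q(u)$, so that $kM\le cx$. The variables
\[
\xi_t':=E([\xi_t]_M\,|\,Z_{t-k},\dots,Z_{t+k})-E[\xi_t]_M
\]
satisfy $|\xi_t'|\le2M$ and $E|\xi_t-\xi'_t|\le4\int_0^uQ$.

Divide $1,\dots,\ell$ into blocks of length $3k$, the last one possibly shorter. Every sum of $\xi'_t$ within a block is bounded by $6kM\le6cx\le x/3$. By (i) and \eqref{eq:rates}, the sum over a block of length $l$ has variance at most $Cl+Cl^2Ma_k\le Cl$. Here we used $Ma_k\le\int_0^{\gamma_k}Q^2$.

By Berbee's lemma, we can make the block sums of each parity independent. The expected total change is at most $C\ell M\beta_k\le C\ell\int_0^uQ$. Let $S^*$ be the maximal modulus of the partial sums of one of these two independent sequences. Bennett's maximal inequality gives
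\[
P(S^*\ge y)\le2\,(C_2\ell/x^2)^{y/(6cx)}\qquad(y\ge x/3).
\]
If $C_2\ell/x^2\le1/2$, integration yields $E(S^*-x/3)^+\le Cx(\ell/x^2)^A$. Otherwise this bound follows from $ES^*\le C\sqrt\ell$. Add the terms and let $u\downarrow u_0$.
\end{proof}

Part (i) and \eqref{eq:rates} give $|\Cov(\xi_0,\xi_k)|\le Ck^{1-r}$, so the series for $\sigma^2$ converges absolutely. Part (ii) with $A=r$ gives $E(|S_\ell|/\sqrt\ell-y)^+\le Cy^{1-r}$ for $y\ge1$. Fixing $s\in(2,\min(r,3))$, we conclude that
\begin{equation}\label{eq:mom}
\sup_\ell E|S_\ell/\sqrt\ell|^s<\infty .
\end{equation}

\subsection{Proofs of the General Theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By scaling, we may assume that $\sigma\in\{0,1\}$. We treat the stretches $(n,2n]$ one after the other. Throughout the proof, $n$ runs through the sufficiently large powers of two, and summability refers to these $n$.

\emph{Parameters.} Fix $\eta>0$, sufficiently small in terms of $r$. Then fix an even $J\ge12/\eta$ and a $\kappa>0$ with $\kappa r<\eta$ and $2\kappa J<\eta(s-2)$. Let $c$ be the constant of Lemma~\ref{le:fn}(ii) for $A=r/2+3/\eta$. By \eqref{eq:Lam} and a diagonal argument, there are $\varepsilon_n\to0$ with $\varepsilon_n\ge1/L$ such that
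\begin{equation}\label{eq:xn}
x_n:=\varepsilon_nn^{1/r}\quad\text{satisfies}\quad\sum_n\frac{n\,\Lambda(cx_n)}{x_n}<\infty .
\end{equation}
Let $\ell$ be the largest power of two not exceeding $n^{2/r-2\eta}$, and put
\[
N=\frac n\ell,\qquad\tau=n^{\eta-\kappa},\qquad\rho=\frac{\kappa L\sqrt\ell}{2x_n},\qquad y_n=\frac{\tau\sqrt\ell}8 .
\]
We have $n^\eta/L\le x_n/\sqrt\ell\le n^\eta$. Hence $\rho\tau L^2\le1$ and $n^{2\eta}/L^3\le m_0\le n^{2\eta}\le N/2$. The number $y_n$ is of order $n^{1/r-\kappa}$, so $y_n\le x_n$. Since $\ell/y_n^2\le64n^{-\eta}$, Lemma~\ref{le:fn}(ii) and our choice of $A$ give
\begin{equation}\label{eq:blocktail}
E(S_\ell^*-x)^+\le C\ell\big(\Lambda(cx)+n^{-1}x^{1-r}\big)\le C\ell x^{1-r}\qquad(x\ge y_n).
\end{equation}

\emph{Blocks.} Divide $(n,2n]$ into $N$ blocks of length $\ell$. Let $H_j$ be the sum of the $\xi_t$ over the $j$-th block. Let $\mathcal F_j$ be generated by the $Z_t$ with $t$ within distance $\ell/4$ of that block. Put $M_j=y_n$ if $j$ is within distance $J$ of a multiple of $m_0$, and $M_j=x_n$ otherwise. Define
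\[
B_j:=\ell^{-1/2}\big(E([H_j]_{M_j}\,|\,\mathcal F_j)-E[H_j]_{M_j}\big).
\]
Then $E|H_j-\sqrt\ell B_j|\le2E(|H_j|-M_j)^++2\ell a_{\ell/4}$. At most $CN/m_0$ indices have $M_j=y_n$. By \eqref{eq:rates} and \eqref{eq:blocktail},
\begin{align*}
\sum_{j=1}^NE|H_j-\sqrt\ell B_j|&\le C\Big(n\Lambda(cx_n)+1+\frac{n\,y_n^{1-r}}{m_0}+n\ell^{1-r}\Big)\\
&\le C\big(n\Lambda(cx_n)+n^{1/r-\eta}\big).
\end{align*}
The oscillation of $S$ within a block is at most $x_n$, plus an excess whose mean is bounded by \eqref{eq:blocktail}. By Markov's inequality and \eqref{eq:xn}, the probabilities
\begin{equation}\label{eq:pin}
\pi_n:=P\Big(\max_{k\le n}\big|S_{n+k}-S_n-\sqrt\ell\,T_{\lfloor k/\ell\rfloor}\big|>2x_n\Big)
\end{equation}
are summable.

Let $\cP$ be generated by the $Z_t$ with $t\le n+\ell/4$ and by the auxiliary variables used for earlier stretches. Then (B1) holds with $\beta=\beta_{\ell/2}\le C\ell^{1-r}$.

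\emph{The case $\sigma=1$.} We check the other assumptions of Proposition~\ref{prop}. If $M_j=y_n$, then $|B_j|\le\tau/4$, which gives (B4). For all $j$ we have $|B_j|\le2x_n/\sqrt\ell\le2n^\eta$ and $e^{\rho|B_j|}\le n^\kappa$. By \eqref{eq:mom} and the choice of $\kappa$,
\[
EV_j^k\le Cn^{\kappa k+\eta(k-s)}\le\tau^{k-2}\qquad(3\le k\le J),
\]
which is (B3).

For (B2), note that $\Var(H_1)/\ell\to1$ and
\[
\Var H_1+2\Cov(H_1,H_2)=\Var S_{2\ell}-\Var S_\ell=\ell\,\big(1+O(\ell^{2-r})\big).
\]
Put $\Delta_j=(|H_j|-y_n)^+$. Clipping changes $H_j$ by at most $\Delta_j$, and $|H_j|\le y_n+\Delta_j$. So it changes each variance and covariance by at most $C(y_nE\Delta_1+E\Delta_1^2)$. By \eqref{eq:blocktail} this is at most $C\ell y_n^{2-r}$. The conditioning changes them by at most $Cx_n\ell a_{\ell/4}$. Thus $EB_j^2\le2$ and
\[
|EB_j^2+2EB_{j-1}B_j-1|\le C\big(\ell^{2-r}+y_n^{2-r}+n^{1/r}\ell^{1-r}\big).
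\]
As $\eta\to0$, the exponents of $n$ in these three terms tend to $4/r-2$, $2/r-1$ and $3/r-2$. The exponent of $N^{-1/2}$ tends to $1/r-1/2$, which is strictly larger. So (B2) holds if $\eta$ is small.

We have $\tau^{-J/2}\le n^{-3}$ and $N^2\beta\le Cn^2\ell^{-r-1}\le Cn^{-2/r+2\eta(r+1)}$. For small $\eta$, the exceptional probabilities in Proposition~\ref{prop} are therefore summable. Its error bound, multiplied by $\sqrt\ell$, equals $C\sqrt\ell L/\rho=2Cx_n/\kappa$.

Rescale the Brownian motion of the proposition to $W_n(t):=\sqrt\ell\,W(t/\ell)$, $0\le t\le n$. By \eqref{eq:pin} and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\[
\max_{k\le n}|S_{n+k}-S_n-W_n(k)|\le Cx_n .
\]
Since $\ell$ is nondecreasing in $n$, the Brownian motions of the earlier stretches are $\cP$-measurable. Hence the $W_n$ are independent. Together with an auxiliary initial piece, they concatenate to a standard Brownian motion on $[0,\infty)$. The accumulated error up to time $2n$ is at most $O(1)+C(x_n+x_{n/2}+\cdots)=o(n^{1/r})$.

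\emph{The case $\sigma=0$.} For $k\le n$ we now have
\[
\Var S_k\le C\sum_{j\ge1}\min(j,k)\,j^{1-r}\le C(n^{3-r}+L),
\]
and $3-r<2/r$. By Chebyshev's inequality and \eqref{eq:pin}, there are summable $\pi_n'$ with $P(\sqrt\ell\,|T_j-T_i|>5x_n)\le\pi_n'$ for all $0\le i\le j\le N$.

Suppose that $j$ is the first index with $\sqrt\ell\,|T_j|>12x_n$ and that $\sqrt\ell\,|B_{j+2}+\dots+B_N|\le5x_n$. Since $\sqrt\ell\,|B_i|\le2x_n$ for all $i$, it follows that $\sqrt\ell\,|T_N|>5x_n$. Summing over $j$ and using (B1), we get
\[
(1-\pi_n')\,P\Big(\max_j\sqrt\ell\,|T_j|>12x_n\Big)\le\pi_n'+N\beta .
\]
The right-hand side is summable. As before, $S_n=o(n^{1/r})$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geo}]
Assume that $\sigma=1$. We use consecutive stretches of lengths $n=2^{2^i}$. Let $\ell$ be the smallest power of two above $C_3L$, let $N=n/\ell$, and put $B_j=\ell^{-1/2}E(H_j|\mathcal F_j)$. The $\sigma$-field $\cP$ is defined as before, relative to the starting point of the stretch. Take
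\[
\tau=16\|\xi_0\|_\infty\sqrt\ell,\qquad\rho=\frac1{\tau L^2},\qquad J\in[6L,6L+2)\text{ even}.
\]
By Lemma~\ref{le:fn}(i), the covariances of $\xi$ decrease geometrically. If $C_3$ is large, then (B1) and (B2) hold with $J2^J\beta\le n^{-3}$, and $\sum_jE|H_j-\sqrt\ell B_j|\le1/n$. Moreover $V_j\le2|B_j|\le\tau/8$, so $EV_j^k\le8(\tau/8)^{k-2}$. This gives (B3) and (B4).

Proposition~\ref{prop} yields the error $C\sqrt\ell L/\rho\le CL^4$, outside an event of probability at most $CL/n$. The oscillations within blocks are $O(L)$. We concatenate the stretches as before. Since $L$ doubles from one stretch to the next, the accumulated error at time $t$ is $O(\log^4t)$.
\end{proof}

\section{Conclusion}

We have shown that the rate $o(n^{1/r})$ of Koml\'os, Major and Tusn\'ady holds for every $r>2$ in the class of $1$-approximating functionals of absolutely regular processes. Independent innovations and regeneration times are not needed for it. For bounded statistics, our condition on the mixing coefficients is sharp.

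For ordinal pattern dependence, this means that one Brownian motion calibrates the search for breaks over all windows of length at least $n^{2/r}$. Under geometric mixing, windows of polylogarithmic length are admissible. On scales with a smaller exponent than $2/r$, a stationary pair can produce apparent breaks by itself.

Three questions are not settled here. We do not claim that the power of the logarithm in Theorem~\ref{th:geo} is optimal, and smaller powers are known in the special cases mentioned in the introduction. We have treated real-valued functionals only. Finally, conditioning on both sides of an interval uses absolute regularity in an essential way, and we do not know whether strong mixing suffices in Theorem~\ref{th:main}.

\end{document}
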